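\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Arbitrary order schemes for a quantum diffusion equation]{Positivity-preserving and energy stable schemes of arbitrary order for a quantum diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For all integers $s,p\ge1$ we construct a finite difference scheme of order $2s-1$ in time and $2p$ in space for the quantum diffusion equation on a torus of any dimension. For every time step $\tau$ and mesh size $h$, the scheme is uniquely solvable, gives strictly positive densities, conserves mass, dissipates the discrete Fisher information and contracts the Hellinger distance. Its stages are computed for the square root of the density, while its update is made for the density itself and turns out to be a sum of two squares. For smooth positive solutions the Hellinger error is $O(\tau^{2s-1}+h^{2p})$. The same scheme converges for all nonnegative integrable data, with the optimal rate $\tau^{1/4}+h$ when the initial energy is finite. The error bounds are uniform in time and need no relation between $\tau$ and $h$.
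\end{abstract}
\maketitle

\section{Introduction}
A numerical method for a fourth order diffusion equation should keep the density positive and let the energy decay. Since there is no maximum principle, this is already delicate at first order. High accuracy brings a further obstacle: Runge--Kutta and multistep methods that preserve positivity for all step sizes have order at most one \cite{BC78}. This paper shows that, for the quantum diffusion equation, unconditional positivity and energy stability are nevertheless compatible with any order of accuracy in time and space.

We work on $\T^d=\R^d/\mathbb Z^d$, $d\ge1$, and consider
\begin{equation}\label{eq:DLSS}
\partial_tu=-2\nabla\cdot\Big(u\nabla\frac{\Delta\sqrt u}{\sqrt u}\Big),\qquad u(\cdot,0)=u_0\ge0,\quad u_0\not\equiv0.
\end{equation}
This is the Derrida--Lebowitz--Speer--Spohn equation \cite{DLSS91}, which also arises in semiconductor modeling. It is the Wasserstein gradient flow \cite{GST09} of the Fisher information
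\[
F(u)=\frac12\int_{\T^d}\frac{|\nabla u|^2}{u}\,dx=2\int_{\T^d}|\nabla\sqrt u|^2dx.
\]

\subsection{Related work}
Local positive solutions were constructed in \cite{BLS94}, and global weak solutions in \cite{JP00,JM08,GST09}. The equation for $\sqrt u$ is governed by a monotone operator, so the flow formally contracts the Hellinger distance $\|\sqrt u-\sqrt{\tilde u}\|_{L^2}$. This observation goes back to J\"ungel and Pinnau and underlies Fischer's uniqueness theorem \cite{Fis13}. Matthes, Savar\'e and Schlichting \cite{MSS26} recently constructed a canonical contraction semigroup on convex domains of any dimension. They characterized its trajectories as supersolutions of constant mass, and proved convergence of the implicit Euler method without spatial discretization.

Our starting point is the theorem of Huo and Liu \cite{HL19}. They proved that the finite difference scheme
\begin{equation}\label{eq:HL}
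\frac{u^{n+1}-u^n}{\tau}=d_h\cdot(\hat u^nD_hH^{n+1})
\end{equation}
is uniquely solvable, positive, mass conservative and energy stable for every $\tau>0$. Here $D_h$ and $d_h\cdot$ are the discrete gradient and divergence, $\hat u$ is an edge average, and $H$ is the variational derivative of a discrete Fisher information. The scheme is consistent of first order, and its convergence is not analyzed there.

Other structure-preserving methods are found in \cite{BEJ14,MM16,LLW20,MS26}. In particular, \cite{BEJ14} studies a second order BDF method that dissipates a modified entropy. High order finite elements are combined with first order time stepping in \cite{FOL23}. In one dimension, convergence to weak solutions is known for the Lagrangian scheme of \cite{MO17} and the spatial discretization of \cite{MRSS25}. With implicit Euler steps, the latter is also positive, energy stable and Hellinger contractive. Closest to our construction is the one dimensional scheme of Bukal \cite{Buk21}, which is a midpoint rule for $\sqrt u$. It conserves mass and dissipates the Fisher information, and monotonicity is used there to prove an $O(\tau+h^2)$ Hellinger error bound for smooth solutions. We know of no earlier scheme for \eqref{eq:DLSS} of temporal order above two with the properties proved in \cite{HL19}.

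\subsection{Our contributions}
Let $(a_{ij})$, $(b_i)$ be the coefficients of the $s$-stage Radau IIA method, and let $A_h$ be the difference approximation \eqref{eq:Ah}, of order $2p$, of $\Delta^2v-(\Delta v)^2/v$. Up to a convention for vanishing stages, our scheme is
\[
V_i=\sqrt{u^n}-\tau\sum_{j=1}^sa_{ij}A_h(V_j),\qquad
u^{n+1}=u^n-2\tau\sum_{i=1}^sb_iV_iA_h(V_i).
\]
We prove the following for all $d,s,p$ and all $\tau,h$.
\begin{enumerate}
\item The scheme has all four properties established for \eqref{eq:HL}, and it is a Hellinger contraction. Strict positivity holds after one step even if the datum has zeros (Theorem \ref{thm:prop}).
\item For smooth positive solutions the error is $O(\tau^{2s-1}+h^{2p})$, with no order reduction and no growth in time (Theorem \ref{thm:order}).
\item For every nonnegative $u_0\in L^1$ the error is bounded, uniformly in time, by a constant times the $L^2$ modulus of continuity of $\sqrt{u_0}$ at scale $\tau^{1/4}+h$ (Theorem \ref{thm:rough}). For finite energy data this gives the rate $\tau^{1/4}+h$, which cannot be improved.
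\end{enumerate}

The first result combines monotonicity with the classical algebraic stability of Radau methods \cite{HW96}. The new point is the update, which restores the mass lost by the Runge--Kutta step without harming positivity, contraction or order. For the third result we use the supersolution viewpoint of \cite{MSS26} and the fact that averaging preserves supersolutions, as in Krylov's method for Bellman equations \cite{Kry98}. The main new estimate is a uniform $L^2(H^3)$ bound for the mollified numerical solution. We treat only periodic boundary conditions, and we make no claim about the convergence of \eqref{eq:HL} itself.

Section 2 discusses the time discretization and Section 3 defines the fully discrete scheme. The three results are proved in Sections 4, 5 and 6.

\subsection*{Notations}
The inner product and norm of $L^2(\T^d)$ are $\ip\cdot\cdot$ and $\|\cdot\|$. We write $S_yf=f(\cdot+y)$ and $t_n=n\tau$. Unless stated otherwise, the positive constants $C,c$ depend only on $d,s,p$.

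\section{Time discretization}
\subsection{The equation for the square root}
Let $L$ be the Laplacian, or a difference operator $\sum_y\ell_yS_y$ with $\ell_y=\ell_{-y}$ and $\sum_y\ell_y=0$. For $v>0$ set
\begin{equation}\label{eq:B}
B_L(v)=L^2v-\frac{(Lv)^2}{v}=\min_{\mu\in\R}\,(L-\mu)^2v,
\end{equation}
where the minimum is taken pointwise. For smooth positive $u=v^2$, equation \eqref{eq:DLSS} reads
\begin{equation}\label{eq:v}
\partial_tv+B_\Delta(v)=0.
\end{equation}
Since $L$ is symmetric, we have for $v,w>0$
\begin{equation}\label{eq:mono}
\ip{B_L(v)}{v}=0,\qquad
-\ip{B_L(v)}{w}-\ip{B_L(w)}{v}=\int_{\T^d}vw\Big(\frac{Lv}{v}-\frac{Lw}{w}\Big)^2dx.
\end{equation}
In particular $B_L$ is monotone. No sign condition on $\ell_y$ is needed, so high order stencils are allowed.

\subsection{The Radau IIA method}
Let $0<c_1<\dots<c_s=1$ and $b_i>0$ be the nodes and weights of the Radau quadrature on $[0,1]$, which is exact up to degree $2s-2$. The Radau IIA method is collocation at these nodes. Thus the relations
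\begin{equation}\label{eq:rk}
y_i=y+\sum_{j=1}^sa_{ij}k_j,\qquad i=1,\dots,s,
\end{equation}
say that a polynomial $P$ of degree at most $s$ satisfies $P(0)=y$, $P(c_i)=y_i$ and $P'(c_i)=k_i$. The matrix $(a_{ij})$ is invertible, because $y,y_1,\dots,y_s$ determine $P$, and $a_{sj}=b_j$. The method satisfies the classical order conditions up to order $2s-1$ \cite[Section IV.5]{HW96}. We need two more standard properties \cite[Sections IV.12 and IV.14]{HW96} in the following form.

\begin{lem}\label{lem:rk}
There is a linear form $J$ on $\R^s$ such that \eqref{eq:rk} implies
\begin{align}
y^2+2\sum_ib_iy_ik_i&=y_s^2+J(k)^2,\label{eq:squares}\\
\sum_i\frac{b_i}{c_i}(y_i-y)k_i&\ge\frac12\sum_ib_i(y_i-y)^2.\label{eq:coer}
\end{align}
The number $J(k)$ is a fixed multiple of the divided difference of $(y,y_1,\dots,y_s)$ at the nodes $(0,c_1,\dots,c_s)$.
\end{lem}
\begin{proof}
This divided difference is the coefficient $\alpha$ of $t^s$ in $P$, and it is linear in $k$. The polynomial $\pi(t)=(t-1)\prod_{i<s}(t-c_i)^2$ vanishes at the nodes, and $(P^2)'-2s\alpha^2\pi$ has degree at most $2s-2$. Hence
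\[
2\sum_ib_iy_ik_i=y_s^2-y^2+2s\alpha^2\int_0^1|\pi|\,dt,
\]
which is \eqref{eq:squares}. Next write $P=y+tg$. The left side of \eqref{eq:coer} is the quadrature of $g(g+tg')$, so it equals
\[
\frac12g(1)^2+\frac12\int_0^1g^2dt\ge\frac12\sum_ib_i\frac{(y_i-y)^2}{c_i^2}.\qedhere
\]
\end{proof}

\section{The fully discrete scheme}
\subsection{Notations}
Let $h=1/N$ with $N\in\mathbb N$. We identify functions on the periodic grid $h\mathbb Z^d/\mathbb Z^d$ with functions that are constant on the cubes of side $h$ centered at the grid points. The discrete and continuous inner products then agree. Put
\[
D_j=\frac{S_{he_j}-1}{h},\qquad
\Delta_h=\sum_{j=1}^d\frac{S_{he_j}-2+S_{-he_j}}{h^2},\qquad
L_h=\sum_{k=1}^p\gamma_k\Delta_{kh},
\]
where $\sum_k\gamma_k=1$ and $\sum_k\gamma_kk^{2l}=0$ for $1\le l<p$. Thus $L_h$ is the usual central difference Laplacian of order $2p$. These operators act on all functions on $\T^d$, and their Fourier symbols show that
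\begin{equation}\label{eq:symbol}
\|Lf\|\le C\|\Delta f\|,\qquad \|(L-\Delta)f\|\le Ch\|\nabla\Delta f\|,\qquad L\in\{\Delta_h,L_h\}.
\end{equation}
For every $p$ we use the standard discrete energy
\[
F_h(u)=2\sum_{j=1}^d\|D_j\sqrt u\|^2.
\]

\subsection{The scheme}
Set
\begin{equation}\label{eq:Ah}
A_h=B_{L_h}+\kappa B_{\Delta_h},\qquad\kappa=h^{2p}.
\end{equation}
The small second term serves only to enforce strict positivity. We call a pair $(V,K)$ of grid functions \emph{admissible} if
\[
\text{either}\quad V>0\ \text{and}\ K=-A_h(V),\qquad\text{or}\quad V\equiv0\ \text{and}\ K\ge0.
\]
By \eqref{eq:mono} and \eqref{eq:B}, admissible pairs satisfy
\begin{gather}
\ip KV=0,\qquad\ip K{\tilde V}+\ip{\tilde K}V\ge0,\label{eq:adm}\\
K+(L_h-\mu)^2V+\kappa(\Delta_h-\nu)^2V\ge0\quad\text{for all }\mu,\nu\in\R.\label{eq:super}
\end{gather}
In particular $\ip K1\ge0$.

Given $u^n\ge0$, put $v^n=\sqrt{u^n}$. The scheme asks for admissible pairs $(V_i,K_i)$ with
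\begin{equation}\label{eq:stage}
V_i=v^n+\tau\sum_{j=1}^sa_{ij}K_j,\qquad i=1,\dots,s,
\end{equation}
and then sets
\begin{equation}\label{eq:update}
u^{n+1}=u^n+2\tau\sum_{i=1}^sb_iV_iK_i.
\end{equation}
By \eqref{eq:squares}, at every grid point we have
\begin{equation}\label{eq:two}
u^{n+1}=V_s^2+J(\tau K)^2.
\end{equation}
The alternative $V\equiv0$ is included to obtain solvability without restrictions. It does not occur for fine discretizations (Remark \ref{rem:zero}).

The update is in conservation form. Indeed, for $L=\sum_y\ell_yS_y$ and $H=-2LV/V$,
\[
-2VB_L(V)=\sum_y\ell_y\,V\,(S_yV)\,(S_yH-H).
\]
For $L=\Delta_h$ this has the form of the right side of \eqref{eq:HL}, with the geometric mean as edge average.

\section{Solution properties via monotonicity}
\begin{thm}\label{thm:prop}
Let $d,s,p\ge1$, $h=1/N$ and $\tau>0$ be arbitrary. For every grid function $u^0\ge0$ with $u^0\not\equiv0$, the scheme \eqref{eq:stage}--\eqref{eq:update} has a unique solution. For all $n\ge0$ it has the following properties.
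\begin{enumerate}
\item (Mass conservation) $\ip{u^{n+1}}1=\ip{u^n}1$.
\item (Positivity) $u^{n+1}>0$ at every grid point.
\item (Contraction) Any two solutions satisfy
\[
\|\sqrt{u^{n+1}}-\sqrt{\tilde u^{n+1}}\|\le\|\sqrt{u^n}-\sqrt{\tilde u^n}\|.
\]
\item (Energy stability) With $H_i=-2L_hV_i/V_i$, and $H_i=0$ if $V_i\equiv0$,
\[
F_h(u^{n+1})+\tau\sum_{i=1}^s\sum_{j=1}^db_i\ip{V_i\,S_{he_j}V_i}{(D_jH_i)^2}\le F_h(u^n).
\]
\end{enumerate}
\end{thm}

The proof uses a stability estimate for one step. We include a residual, which will be needed in Section 5.

\begin{lem}\label{lem:stab}
Let $(V_i,K_i)$ and $(\tilde V_i,\tilde K_i-r_i)$ be admissible, with
\[
V_i=v+\tau\sum_ja_{ij}K_j,\qquad\tilde V_i=\tilde v+\tau\sum_ja_{ij}\tilde K_j.
\]
Put $v^+=(V_s^2+J(\tau K)^2)^{1/2}$ and $\tilde v^+=(\tilde V_s^2+J(\tau\tilde K)^2)^{1/2}$. Let $r=\max_i\|r_i\|$ and $G_i=\ip{K_i}{\tilde V_i}+\ip{\tilde K_i-r_i}{V_i}\ge0$. Then
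\begin{align}
\max_i\|V_i-\tilde V_i\|&\le C(\|v-\tilde v\|+\tau r),\label{eq:stab1}\\
\|v^+-\tilde v^+\|^2+2\tau\sum_ib_iG_i&\le(\|v-\tilde v\|+C\tau r)^2.\label{eq:stab2}
\end{align}
\end{lem}
\begin{proof}
Let $e=v-\tilde v$, $E_i=V_i-\tilde V_i$, $Q_i=\tau(K_i-\tilde K_i)$ and $z=\max_i\|E_i-e\|$. Since $(a_{ij})$ is invertible, $\|Q_i\|\le Cz$. By \eqref{eq:adm},
\begin{equation}\label{eq:EQ}
\ip{E_i}{Q_i}=-\tau G_i-\tau\ip{E_i}{r_i}.
\end{equation}
Hence \eqref{eq:coer} gives
\[
cz^2\le\sum_i\frac{b_i}{c_i}\ip{E_i-e}{Q_i}\le C\tau r(z+\|e\|)+C\|e\|z,
\]
which implies \eqref{eq:stab1}. The triangle inequality in $\R^2$ and \eqref{eq:squares} give
\[
\|v^+-\tilde v^+\|^2\le\|E_s\|^2+\|J(Q)\|^2=\|e\|^2+2\sum_ib_i\ip{E_i}{Q_i}.
\]
Inserting \eqref{eq:EQ} and \eqref{eq:stab1} yields \eqref{eq:stab2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
It suffices to consider one time step.

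\emph{Step 1. A constrained problem.} Regard $K=K(V)$ as the affine function of $V=(V_1,\dots,V_s)$ defined by \eqref{eq:stage}. For $0<\delta\le1$ consider
\[
\mathcal T(V)_i=\frac{b_i}{c_i}\big(K_i(V)+A_h(V_i)\big)
\]
on the closed convex set $\{V:V_i\ge\delta\text{ for all }i\}$. This map is continuous, and it is strongly monotone by \eqref{eq:mono} and \eqref{eq:coer}, with a constant independent of $\delta$. In finite dimensions the variational inequality for such a map has a solution \cite[Chapter I]{KS80}. So there is $V^\delta$ in the set with $\ip{\mathcal T(V^\delta)}{W-V^\delta}\ge0$ for every $W$ in the set. This means that
\begin{equation}\label{eq:vi}
K_i(V^\delta)+A_h(V_i^\delta)\ge0,\quad\text{with equality wherever }V_i^\delta>\delta.
\end{equation}
The choice $W=\mathbf 1$ gives $c\tau^{-1}\|V^\delta-\mathbf 1\|^2\le-\ip{\mathcal T(\mathbf 1)}{V^\delta-\mathbf 1}$. Thus $V^\delta$ is bounded, and $V^\delta\to V\ge0$ along a sequence $\delta\to0$.

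\emph{Step 2. Existence and uniqueness.} The linear terms in \eqref{eq:vi} are bounded and the two singular terms are nonpositive. Therefore
\[
\kappa(\Delta_hV_i^\delta)^2\le C'V_i^\delta
\]
with $C'$ independent of $\delta$, and the same inequality holds for $V_i$. If $V_i$ vanishes at a grid point, then so does $\Delta_hV_i$, and hence $V_i$ vanishes at all neighboring points. So either $V_i>0$ or $V_i\equiv0$.

In the first case \eqref{eq:vi} is an equality for small $\delta$ in the sequence, and $K_i(V)=-A_h(V_i)$. In the second case $K_i(V^\delta)\ge-(L_h^2+\kappa\Delta_h^2)V_i^\delta\to0$. In both cases $(V_i,K_i(V))$ is admissible. Uniqueness follows from \eqref{eq:stab1}.

\emph{Step 3. The four properties.} Mass conservation follows from \eqref{eq:update} and \eqref{eq:adm}. Since $a_{sj}=b_j>0$,
\[
\ip{V_s}1=\ip{v^n}1+\tau\sum_jb_j\ip{K_j}1\ge\ip{v^n}1>0.
\]
Hence $V_s>0$, and \eqref{eq:two} gives positivity. Contraction is \eqref{eq:stab2} with $r=0$.

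Finally, the scheme commutes with grid translations, so \eqref{eq:stab2} applies to $v^n$ and $S_{he_j}v^n$. By \eqref{eq:mono} we then have $G_i\ge\frac{h^2}4\ip{V_iS_{he_j}V_i}{(D_jH_i)^2}$. Multiplying by $2/h^2$ and summing over $j$ proves (4).
\end{proof}

\section{Order of accuracy for smooth solutions}
Let $I_h$ denote restriction to the grid points.

\begin{thm}\label{thm:order}
There is an integer $k_0=k_0(s,p)$ with the following property. Let $0<T\le\infty$, and let $u=v^2$ be a smooth solution of \eqref{eq:DLSS} on $\T^d\times[0,T)$ with $v\ge\Lambda^{-1}$ and $\sup_{t<T}\|v(t)\|_{C^{k_0}}\le\Lambda$. If $u^0=I_hu_0$, then for all $\tau$ and $h$,
\[
\sup_{t_n<T}\|\sqrt{u^n}-I_hv(t_n)\|\le C(\tau^{2s-1}+h^{2p}),
\]
where $C$ depends only on $d,s,p,\Lambda$.
\end{thm}
\begin{proof}
In this proof constants may depend on $\Lambda$. The error is at most $2\Lambda$, so we may assume that $\tau$ is below a small threshold depending on $d,s,p,\Lambda$.

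\emph{Step 1. Decay of the exact solution.} Let $\bar v=\ip v1$. By \eqref{eq:v}, conservation of $\|v\|$ and the Poincar\'e inequality,
\[
\frac d{dt}\|v-\bar v\|^2=-2\bar v\int_{\T^d}\frac{(\Delta v)^2}{v}dx\le-2\Lambda^{-2}\|v-\bar v\|^2.
\]
Interpolation gives $\|v-\bar v\|_{C^{k_0-1}}\le Ce^{-ct}$. By \eqref{eq:v}, all space-time derivatives of $v$ of positive order, up to any prescribed order, obey such a bound if $k_0$ is large enough.

Fix $n$ with $t_{n+1}<T$. We write $O_*(\eta)$ for a function whose $C^l(\T^d)$ norm is at most $C\eta e^{-ct_n}$. The argument below loses a number of derivatives that depends only on $s$ and $p$. So only finitely many $l$ are needed, and this fixes $k_0$.

\emph{Step 2. Approximate stages.} For $0\le\sigma\le\tau$ define
\[
Y_i^{(0)}(\sigma)=v(t_n+c_i\sigma),\qquad
Y_i^{(m+1)}(\sigma)=v(t_n)-\sigma\sum_ja_{ij}B_\Delta\big(Y_j^{(m)}(\sigma)\big),\quad0\le m<s.
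\]
For small $\tau$ these functions are bounded below by $1/(2\Lambda)$. Collocation is exact for polynomials of degree $s$, so $Y^{(1)}-Y^{(0)}=O_*(\sigma^{s+1})$. The map $B_\Delta$ is smooth from the positive functions in $C^{l+4}$ to $C^l$, with bounded derivatives on bounded, uniformly positive sets. By induction, $Y^{(m+1)}-Y^{(m)}=O_*(\sigma^{s+1+m})$. Thus $Y_i=Y_i^{(s-1)}$ satisfies
\begin{equation}\label{eq:approx}
\begin{aligned}
Y_i&=v(t_n+c_i\sigma)+O_*(\sigma^{s+1}),\\
Y_i&=v(t_n)-\sigma\sum_ja_{ij}B_\Delta(Y_j)+O_*(\sigma^{2s}).
\end{aligned}
\end{equation}

The second relation determines the Taylor coefficients of $Y_i$ at $\sigma=0$ up to order $2s-1$. By the chain rule they are the usual Runge--Kutta combinations of the elementary differentials of $-B_\Delta$ at $v(t_n)$, which here are smooth functions of $x$. Since $a_{sj}=b_j$, the classical order conditions say that $Y_s(\sigma)$ and $v(t_n+\sigma)$ have the same Taylor coefficients up to order $2s-1$.

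Moreover, the derivatives of $Y^{(m)}$ of positive order in $(x,\sigma)$ are $O_*(1)$. This follows by induction from Step 1, because every term in $B_\Delta(Y^{(m)})$ and in its derivatives contains a derivative of $Y^{(m)}$ as a factor. Taylor's formula now gives
\begin{equation}\label{eq:superconv}
Y_s(\tau)=v(t_{n+1})+O_*(\tau^{2s}).
\end{equation}

\emph{Step 3. Error recursion.} Put $\tilde v=I_hv(t_n)$ and $\tilde V_i=I_hY_i(\tau)$, and define $\tilde K_i$ by the linear relation in Lemma \ref{lem:stab}. Since $A_h(Y_i)-B_\Delta(Y_i)=O_*(h^{2p})$, the second relation in \eqref{eq:approx} shows that $r_i=\tilde K_i+A_h(\tilde V_i)$ satisfies
\[
\|r_i\|\le Ce^{-ct_n}(\tau^{2s-1}+h^{2p}).
\]
As $J$ is a divided difference of order $s$, the first relation gives $|J(\tau\tilde K)|\le Ce^{-ct_n}\tau^s$. Therefore
\[
0\le\tilde v^+-\tilde V_s\le\frac{J(\tau\tilde K)^2}{2\tilde V_s}\le Ce^{-ct_n}\tau^{2s}.
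\]
Combining this with \eqref{eq:superconv} and \eqref{eq:stab2}, we obtain
\[
\|v^{n+1}-I_hv(t_{n+1})\|\le\|v^n-I_hv(t_n)\|+C\tau e^{-ct_n}(\tau^{2s-1}+h^{2p}).
\]
Summation over $n$ completes the proof.
\end{proof}

\section{Convergence for general data}
We now drop all smoothness and positivity assumptions. Weak solutions of \eqref{eq:DLSS} need not be unique \cite{JM08}, so we use a periodic version of the supersolution formulation of \cite{MSS26}. We call $u=v^2$ a \emph{semigroup solution} if $v\in C([0,\infty);L^2)$, $v\ge0$, $v(0)=v_0:=\sqrt{u_0}$, $\|v(t)\|=\|v_0\|$ for all $t$, and
\begin{equation}\label{eq:def}
\partial_tv+(\Delta-\mu)^2v\ge0\quad\text{in }\mathcal D'(\T^d\times(0,\infty))\quad\text{for all }\mu\in\R.
\end{equation}
By \eqref{eq:B} and \eqref{eq:mono}, positive classical solutions have these properties. Put
\[
M=\|v_0\|^2,\qquad\omega(\delta)=\sup_{|y|\le\delta}\|S_yv_0-v_0\|.
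\]
Note that $\omega(\delta)\to0$ as $\delta\to0$ for every nonnegative $u_0\in L^1$.

\begin{thm}\label{thm:rough}
Let $u_0\in L^1(\T^d)$, $u_0\ge0$, $u_0\not\equiv0$. There is exactly one semigroup solution $u=v^2$. It satisfies $v\in L^2_{\rm loc}((0,\infty);H^3)$ and solves \eqref{eq:DLSS} in the form
\begin{equation}\label{eq:weak}
\partial_tu=-2\nabla\cdot(v\nabla\Delta v-\Delta v\nabla v)\quad\text{in }\mathcal D'(\T^d\times(0,\infty)).
\end{equation}
If $u^0$ consists of the cell averages of $u_0$, then for all $\tau$ and $h$,
\begin{equation}\label{eq:rate}
\sup_{n\ge0}\|\sqrt{u^n}-v(t_n)\|\le C\,\omega(\tau^{1/4}+h).
\end{equation}
In particular, if $F(u_0)<\infty$, then
\begin{equation}\label{eq:rateF}
\sup_{n\ge0}\|\sqrt{u^n}-v(t_n)\|\le C(\tau^{1/4}+h)F(u_0)^{1/2}.
\end{equation}
\end{thm}

By contraction, any other choice of $u^0$ adds at most its Hellinger distance from the cell averages. We prepare the proof with two lemmas.

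\subsection{A third order estimate}
Let $\rho_1$ be the convolution of $(\sin x/x)^4$ and $1/\cosh x$, normalized to have integral one. Put $\rho_\eps(x)=\prod_j\eps^{-1}\rho_1(x_j/\eps)$. The function $\rho_1$ is even and positive, has a finite second moment, and satisfies $|\rho_1^{(k)}|\le C_k\rho_1$. The Fourier transform of $\rho_\eps$ is supported in $[-4/\eps,4/\eps]^d$, so
\begin{equation}\label{eq:bern}
\|\nabla g\|\le C\eps^{-1}\|g\|
\end{equation}
for $g=\rho_\eps*f$ and for all derivatives of such functions.

Let $\mathcal P_\eps=\{\rho_\eps*f:f\in L^2(\T^d),\ f\ge0\}$. Every $w\in\mathcal P_\eps$ satisfies $|\nabla^kw|\le C_k\eps^{-k}w$, and hence $S_yw\le e^{C|y|/\eps}w$. Differences are averages of derivatives, so for $h\le\eps$ and $L\in\{\Delta,\Delta_h,L_h\}$ we get
\begin{equation}\label{eq:point}
\eps|\nabla w|+\eps^2|Lw|+\eps^4|L^2w|\le Cw.
\end{equation}
From now on we assume
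\begin{equation}\label{eq:eps}
\eps\ge\lambda(\tau^{1/4}+h),
\end{equation}
where $\lambda=\lambda(d,s,p)\ge2$ is sufficiently large. The constants $C$ in the next two proofs do not depend on $\lambda$.

\begin{lem}\label{lem:H3}
Every nonzero $w\in\mathcal P_\eps$ satisfies
\[
\|\nabla\Delta w\|^2+\eps^2\|A_h(w)\|^2\le C\ip{A_h(w)}{-\Delta w}.
\]
\end{lem}
\begin{proof}
Let $q=\nabla\log w$. Integration by parts gives
\[
\ip{B_L(w)}{-\Delta w}=\|\nabla Lw-qLw\|^2=:\mathcal D_L^2.
\]

\emph{Step 1.} We show that every smooth $w>0$ satisfies
\begin{equation}\label{eq:H3}
\|\nabla\Delta w\|+\|q\Delta w\|\le C\mathcal D_\Delta.
\end{equation}
For $d=1$ such an estimate is known; see \cite{JV07,Buk21}. With $\Theta=\nabla^2\log w$ we have
\[
\Delta w=w(\operatorname{tr}\Theta+|q|^2),\qquad w(\nabla\Delta w-q\Delta w)=\nabla\cdot(w^2\Theta).
\]
Let $\alpha=\|w|q||\Theta|\|$ and $\beta=\|w|q|^3\|$. Testing the second identity with $-|q|^2q$ gives
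\[
\alpha^2+2\|w\Theta q\|^2\le\mathcal D_\Delta\,\beta.
\]
Next, integrating
\[
\nabla\cdot(w^2|q|^4q)=w^2\big(2|q|^6+|q|^4\operatorname{tr}\Theta+4|q|^2q\cdot\Theta q\big)
\]
gives $2\beta^2\le(\sqrt d+4)\alpha\beta$. Hence $\alpha+\beta\le C\mathcal D_\Delta$. Since $\|q\Delta w\|\le\sqrt d\,\alpha+\beta$ and $\|\nabla\Delta w\|\le\mathcal D_\Delta+\|q\Delta w\|$, this proves \eqref{eq:H3}.

\emph{Step 2.} By \eqref{eq:bern}, \eqref{eq:point}, \eqref{eq:symbol} and \eqref{eq:H3},
\[
|\mathcal D_{L_h}-\mathcal D_\Delta|\le C\eps^{-1}\|(L_h-\Delta)w\|\le C\lambda^{-1}\mathcal D_\Delta.
\]
For large $\lambda$ it follows that $\mathcal D_\Delta^2\le4\mathcal D_{L_h}^2\le4\ip{A_h(w)}{-\Delta w}$.

\emph{Step 3.} It remains to show that $\|B_L(w)\|\le C\eps^{-1}\mathcal D_\Delta$ for $L\in\{\Delta_h,L_h\}$. Put $f=\Delta w$. The same four inequalities give
\[
\|L^2w\|+\Big\|\frac{(Lw)^2-f^2}{w}\Big\|\le C\eps^{-1}\|\nabla f\|+C\eps^{-2}\|(L-\Delta)w\|\le C\eps^{-1}\mathcal D_\Delta.
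\]
Finally, by $|f|\le C\eps^{-2}w$ and \eqref{eq:H3},
\[
\Big\|\frac{f^2}w\Big\|^2=\int_{\T^d}\frac{f^3}{w^2}\Delta w\,dx
=\int_{\T^d}\frac fw\big(2f^2|q|^2-3fq\cdot\nabla f\big)dx\le C\eps^{-2}\mathcal D_\Delta^2.\qedhere
\]
\end{proof}

\subsection{The mollified numerical solution}
Assume that $F_0=F(u_0)<\infty$. The map $v_0\mapsto v^0$ takes the quadratic mean on each cell. It preserves the $L^2$ norm, is $1$-Lipschitz in $L^2$, commutes with grid translations and fixes nonnegative grid functions. These facts and the Poincar\'e inequality on cells give
\begin{equation}\label{eq:init}
F_h(u^0)\le F_0,\qquad\|v^0-v_0\|\le ChF_0^{1/2}.
\end{equation}

Write $(V_i^n,K_i^n)$ for the stages of step $n$. Theorem \ref{thm:prop}, and \eqref{eq:stab1} applied to translates, show that
\begin{equation}\label{eq:H1}
\|v^n\|^2=M,\qquad\|D_jv^n\|^2+\|D_jV_i^n\|^2\le CF_0.
\end{equation}
Comparison with the zero solution in \eqref{eq:stab1} shows that $V_i^n$, and hence $K_i^n$, is bounded in $n$. We also use two elementary bounds for grid functions $f$:
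\begin{equation}\label{eq:grid}
\begin{aligned}
\|S_yf-f\|^2&\le C(|y|^2+h^2)\sum_j\|D_jf\|^2,\\
\sum_{|\xi|_\infty\le4/\eps}|\xi|^2|\hat f(\xi)|^2&\le C\sum_j\|D_jf\|^2.
\end{aligned}
\end{equation}
Here $\xi\in2\pi\mathbb Z^d$, and the second bound holds because $h|\xi_j|\le2$ in the sum.

Let $\theta=1-\tau/\eps^4\in[\frac12,1)$. For a bounded sequence $(f^n)$ in $L^2$ set
\[
\mathcal Mf^n=(1-\theta)\sum_{l\ge0}\theta^l\,\rho_\eps*f^{n+l}.
\]
Define
\[
w^n=\mathcal Mv^n,\quad W_i^n=\mathcal MV_i^n,\quad Z_i^n=\mathcal MK_i^n,\quad Y^n=\mathcal M\frac{v^{n+1}-V_s^n}{\tau}.
\]
By \eqref{eq:two}, $Y^n\ge0$. Let $w(t)$ be the piecewise linear interpolant of $(w^n)$ in time. Let $v_{h,\tau}$, $W_i$, $Z_i$, $Y$ be equal to $v^n$, $W_i^n$, $Z_i^n$, $Y^n$ on $[t_n,t_{n+1})$. Then $w,W_i\in\mathcal P_\eps$, $w>0$ and $\|w\|^2\le M$. On $(t_n,t_{n+1})$ we have
\begin{equation}\label{eq:moll}
W_i=w^n+\tau\sum_ja_{ij}Z_j,\qquad\partial_tw=\sum_ib_iZ_i+Y.
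\end{equation}
With $X=\sum_i\|Z_i\|^2+\|Y\|^2$, this implies
\begin{equation}\label{eq:close}
\|w-w^n\|+\|w-W_i\|\le C\tau X^{1/2}.
\end{equation}

\begin{lem}\label{lem:apriori}
We have $W_i>0$ and $R_i:=Z_i+A_h(W_i)\ge0$. Moreover, with $m=\sum_ib_i\ip{R_i}{W_i}+\ip Yw\ge0$,
\begin{gather}
\int_0^\infty\Big(\eps^{-2}m+\eps^2X+\sum_i\|\nabla\Delta W_i\|^2\Big)dt\le CF_0,\label{eq:ap1}\\
M-\|w(0)\|^2+\sup_{t\ge0}\Big(\|w-v_{h,\tau}\|^2+\sum_i\|W_i-v_{h,\tau}\|^2\Big)\le C\eps^2F_0.\label{eq:ap2}
\end{gather}
\end{lem}
\begin{proof}
\emph{Step 1. Mollification loses little mass.} Fix $n$ and put $\psi=\rho_\eps*v^n>0$. By \eqref{eq:H1} and \eqref{eq:grid},
\[
M-\ip{v^n}\psi=\frac12\int_{\R^d}\rho_\eps(y)\|S_yv^n-v^n\|^2dy\le C\eps^2F_0.
\]
Now use $v^{k+1}\ge V_s^k$, then \eqref{eq:super} with $\mu=\nu=0$, and then Parseval's identity with \eqref{eq:H1} and \eqref{eq:grid}. For every $k$ this gives
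\[
\ip{v^{k+1}-v^k}\psi\ge-\tau\sum_ib_i\ip{V_i^k}{(L_h^2+\kappa\Delta_h^2)\psi}\ge-C\tau\eps^{-2}F_0.
\]
Since $(1-\theta)\sum_ll\theta^l\le\eps^4/\tau$, we conclude that
\[
\ip{w^n}{v^n}=(1-\theta)\sum_l\theta^l\ip{v^{n+l}}\psi\ge M-C\eps^2F_0.
\]
Consequently
\begin{equation}\label{eq:loss}
\|w^n-v^n\|^2+\big(M-\|w^n\|^2\big)=2M-2\ip{w^n}{v^n}\le C\eps^2F_0.
\end{equation}

\emph{Step 2. Pointwise bounds.} The operator $\mathcal M$ preserves nonnegativity and commutes with differences. So $(W_i,Z_i)$ satisfies the linear inequalities \eqref{eq:super}. Taking $\mu=\nu=0$ and using \eqref{eq:point} gives $Z_i\ge-C\eps^{-4}W_i$. On the other hand $w^n\ge\theta w^{n+1}$, so
\[
\sum_ib_iZ_i+Y=\frac{w^{n+1}-w^n}\tau\le2\eps^{-4}w^n.
\]
Since $b_i>0$ and $Y\ge0$, these one-sided bounds and \eqref{eq:moll} imply
\[
|Z_i|+Y\le C\eps^{-4}\Big(w^n+\sum_jW_j\Big),\qquad
|W_i-w^n|\le C\lambda^{-4}\Big(w^n+\sum_jW_j\Big).
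\]
For large $\lambda$ we obtain $|W_i-w^n|\le w^n/2$. In particular $W_i>0$. Also $w\ge w^n/2$ on $[t_n,t_{n+1}]$, because $w^{n+1}\ge W_s^n$.

Minimizing over $\mu,\nu$ in \eqref{eq:super} now gives $R_i\ge0$. Together with \eqref{eq:point}, we have shown
\[
0\le R_i\le C\eps^{-4}W_i,\qquad0\le Y\le C\eps^{-4}w.
\]
Hence $\|R_i\|^2+\|Y\|^2\le C\eps^{-4}m$. Put $E=\sum_ib_i\ip{A_h(W_i)}{-\Delta W_i}$. Since $Z_i=R_i-A_h(W_i)$, Lemma \ref{lem:H3} yields
\begin{equation}\label{eq:X}
\eps^2X+\sum_i\|\nabla\Delta W_i\|^2\le C(\eps^{-2}m+E).
\end{equation}

\emph{Step 3. Mass and energy balance.} Test the second equation in \eqref{eq:moll} with $w$ and with $-\Delta w$. In the terms containing $Z_i$, replace $w$ by $W_i$, using \eqref{eq:close} and \eqref{eq:bern}. We have $\ip{A_h(W_i)}{W_i}=0$, $|\Delta W_i|\le C\eps^{-2}W_i$ and $|\Delta w|\le C\eps^{-2}w$. Therefore
\[
\frac12\frac d{dt}\|w\|^2\ge m-C\tau X,\qquad
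\frac12\frac d{dt}\|\nabla w\|^2\le-E+C\eps^{-2}(m+\tau X).
\]
By \eqref{eq:loss}, $\|w(T)\|^2-\|w(0)\|^2\le C\eps^2F_0$ for every $T$. By \eqref{eq:H1} and \eqref{eq:grid}, $\|\nabla w(0)\|^2\le CF_0$. Integrating both inequalities and using \eqref{eq:X}, we find
\begin{align*}
\int_0^T(\eps^{-2}m+E)\,dt&\le CF_0+C\tau\eps^{-2}\int_0^TX\,dt\\
&\le CF_0+C\lambda^{-4}\int_0^T(\eps^{-2}m+E)\,dt.
\end{align*}
For large $\lambda$ the last term is absorbed, and \eqref{eq:ap1} follows from \eqref{eq:X}.

Since $X$ is constant on each time step, $\tau^2X\le\tau\int_0^\infty X\,dt\le C\eps^2F_0$. So \eqref{eq:close} and \eqref{eq:loss} give \eqref{eq:ap2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rough}}
From here on $\lambda$ is fixed.

\emph{Step 1. Contraction and uniqueness.} Let $v^2$ and $\tilde v^2$ be semigroup solutions. Mollify $v$ and $\tilde v$ with the heat kernel in $x$, and with a smooth, nonnegative, compactly supported kernel over future times. The resulting functions $g,\tilde g$ are smooth and positive, and they satisfy \eqref{eq:def} pointwise. By \eqref{eq:B}, $\partial_tg\ge-B_\Delta(g)$, and likewise for $\tilde g$. Thus $\ip g{\tilde g}$ is nondecreasing by \eqref{eq:mono}.

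Removing the mollification and using conservation of mass, we see that $\|v-\tilde v\|$ is nonincreasing. This proves uniqueness. Taking $\tilde v=S_yv$ shows that $F(u(t))$ is nonincreasing.

\emph{Step 2. Comparison of two discretizations.} Let $F_0<\infty$. Consider $(h,\tau)$ and $(h',\tau')$ with $(\tau')^{1/4}+h'\le\delta:=\tau^{1/4}+h$. Mollify both solutions with $\eps=\lambda\delta$, and mark the second by primes. For positive $W,W'\in\mathcal P_\eps$, the arithmetic-geometric mean inequality gives
\begin{align*}
&-\ip{B_{L_h}(W)}{W'}-\ip{B_{L_{h'}}(W')}W\\
&\qquad\ge-\ip{(L_h^2+L_{h'}^2)W}{W'}+2\ip{L_hW}{L_{h'}W'}\\
&\qquad=-\ip{(L_h-L_{h'})W}{(L_h-L_{h'})W'}.
\end{align*}
Also $-\ip{B_{\Delta_h}(W)}{W'}\ge-\ip{\Delta_hW}{\Delta_hW'}$, and similarly for $h'$. Using \eqref{eq:symbol}, $\kappa,\kappa'\le\eps^2$ and $\|\Delta f\|\le\|\nabla\Delta f\|$, we deduce from $R_i,R_j'\ge0$ that
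\[
\ip{Z_i}{W_j'}+\ip{Z_j'}{W_i}\ge-C\eps^2\|\nabla\Delta W_i\|\,\|\nabla\Delta W_j'\|.
\]
Multiply by $b_ib_j$ and sum. By \eqref{eq:moll}, \eqref{eq:close} and $Y,Y'\ge0$,
\[
\frac d{dt}\ip w{w'}\ge-C\eps^2\sum_i\big(\|\nabla\Delta W_i\|^2+\|\nabla\Delta W_i'\|^2\big)-C\eps^4(X+X').
\]
Hence \eqref{eq:ap1} gives, for all $t\ge0$,
\[
\|w(t)-w'(t)\|^2\le2M-2\ip{w(0)}{w'(0)}+C\eps^2F_0.
\]
The first two terms on the right add up to
\[
\|w(0)-w'(0)\|^2+(M-\|w(0)\|^2)+(M-\|w'(0)\|^2),
\]
which is at most $C\eps^2F_0$ by \eqref{eq:ap2} and \eqref{eq:init}. Using \eqref{eq:ap2} once more, we obtain
\begin{equation}\label{eq:cauchy}
\sup_{t\ge0}\|v_{h,\tau}(t)-v_{h',\tau'}(t)\|\le C\delta F_0^{1/2}.
\end{equation}

\emph{Step 3. The limit for finite energy.} By \eqref{eq:cauchy}, $v_{h,\tau}$ converges in $L^2$, uniformly in $t\ge0$, as $h,\tau\to0$. Its limit $v$ satisfies \eqref{eq:rateF}. With $\eps=\lambda(\tau^{1/4}+h)$, the functions $w$ and $W_i$ have the same limit. So $v$ is continuous in time with values in $L^2$, $v\ge0$, $v(0)=v_0$ and $\|v(t)\|^2=M$. Passing to the limit in the linear inequality
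\[
\partial_tw+\sum_ib_i\big((L_h-\mu)^2+\kappa\Delta_h^2\big)W_i\ge0
\]
gives \eqref{eq:def}. Thus $u=v^2$ is the semigroup solution.

By \eqref{eq:ap1} and interpolation, $W_i\to v$ in $L^2(0,T;H^2)$ for every finite $T$, and
\begin{equation}\label{eq:vH3}
\int_0^\infty\|\nabla\Delta v\|^2dt\le CF_0.
\end{equation}
Furthermore,
\[
\frac12\partial_t(w^2)+\sum_ib_iW_iA_h(W_i)=\sum_ib_i\big(W_iR_i+(w-W_i)Z_i\big)+wY.
\]
The space-time $L^1$ norm of the right side is at most $\int_0^\infty(m+C\tau X)\,dt\le C\eps^2F_0$. For a test function $\varphi$ we have $\ip{WB_L(W)}\varphi=\ip{LW}{L(\varphi W)-\varphi LW}$. By \eqref{eq:symbol}, $L_h$ and $\Delta_h$ converge strongly to $\Delta$ as operators from $H^2$ to $L^2$, and $\kappa\to0$. In the limit we get
\[
\int_0^\infty\ip u{\partial_t\varphi}\,dt=2\int_0^\infty\ip{\Delta v}{v\Delta\varphi+2\nabla v\cdot\nabla\varphi}\,dt,
\]
which is \eqref{eq:weak}.

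\emph{Step 4. Smoothing.} Still assuming $F_0<\infty$, apply \eqref{eq:vH3} to the solution restarted at time $t/2$. Since $\|\nabla v\|^6\le M^2\|\nabla\Delta v\|^2$ and $F$ is nonincreasing,
\[
tF(u(t))^3\le CM^2F(u(t/2)).
\]
For each $T<\infty$, the finite number $\Phi=\sup_{t\le T}t^{1/2}F(u(t))$ therefore satisfies $\Phi^3\le CM^2\Phi$. Hence
\begin{equation}\label{eq:smooth}
F(u(t))+\int_t^\infty\|\nabla\Delta v\|^2dt'\le CMt^{-1/2}.
\end{equation}

\emph{Step 5. General data.} Convolve $v_0$ with a standard mollifier supported in $\{|y|\le\delta\}$. The result $v_0^\delta\ge0$ satisfies
\[
\|v_0^\delta-v_0\|+\delta\|\nabla v_0^\delta\|\le C\omega(\delta).
\]
By Step 1, the corresponding functions $v^\delta$ converge in $L^2$, uniformly in time, as $\delta\to0$. The square of the limit $v$ is a semigroup solution with datum $u_0$. By \eqref{eq:smooth}, $v$ belongs to $L^2_{\rm loc}((0,\infty);H^3)$ and the convergence also holds in $L^2_{\rm loc}((0,\infty);H^2)$. So \eqref{eq:weak} is preserved.

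Finally take $\delta=\tau^{1/4}+h$. The flow, the scheme and the map $v_0\mapsto v^0$ are all contractions. Applying \eqref{eq:rateF} to the datum $(v_0^\delta)^2$, we find
\[
\|v^n-v(t_n)\|\le2\|v_0-v_0^\delta\|+C\delta\|\nabla v_0^\delta\|\le C\omega(\delta).
\]
This proves \eqref{eq:rate}.\qed

\begin{rem}[Optimality]
The factor $\tau^{1/4}+h$ in \eqref{eq:rateF} is optimal up to a constant as $\tau,h\to0$. Take $v_0=1+a\cos(\xi x_1)$ with $0<a<1$ and $\xi\in2\pi\mathbb N$, so that $F_0^{1/2}=a\xi$. For $\xi=2\pi$, every grid function is at distance at least $chF_0^{1/2}$ from $v_0$. It therefore suffices to consider small $h/\tau^{1/4}$.

The stability function $\mathcal R$ of the Radau method is rational, so $|\mathcal R(-z)-e^{-z}|\ge c$ on some interval $[z_0,16z_0]$ with $z_0>0$. Choose $\xi$ so that $z=\tau\xi^4$ lies in this interval. Linearizing the equation and the scheme at $v=1$ gives
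\[
\liminf_{a\to0}a^{-1}\|v^1-v(\tau)\|\ge2^{-1/2}|\mathcal R(-z)-e^{-z}|-Ch\xi\ge c.
\]
For small $a$, the error after one step is thus at least $c\tau^{1/4}F_0^{1/2}$.
\end{rem}

\begin{rem}[Vanishing stages]\label{rem:zero}
Suppose that $V_i^n\equiv0$ for some $i,n$. Then \eqref{eq:stage}, $\ip{K_j^n}1\ge0$ and contraction give
\[
\ip{v_0}1\le\ip{v^n}1\le C\tau\sum_jb_j\ip{K_j^n}1\le C\|v^{n+1}-v^n\|\le C\|v^1-v^0\|.
\]
By Theorem \ref{thm:rough}, the right side tends to zero as $h,\tau\to0$. So for a given $u_0$ and all sufficiently small $h$ and $\tau$, every stage of every step is strictly positive.
\end{rem}

\end{document}
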